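\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm, amssymb}

\title{Strongly $n$-trivial Knots and Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-trivial knot of volume $V$ cannot be strongly $n$-trivial once $n \geq \max\{2, CV\}$, where $C$ is a universal constant. The linear dependence on $V$ is best possible. The proof also lowers the genus threshold of Howards and Luecke to $2g$.
\end{abstract}

\section{Introduction}

We first fix some terms.

\begin{definition}
A ``crossing disk'' for a knot $k$ is a disk that $k$ meets transversely in two points of opposite sign. Its boundary is a ``linking circle'', and a ``twist of order $q \neq 0$'' is $1/q$ surgery on that circle. We say $k$ is ``$n$-adjacent'' to $k'$ if there are $n$ disjoint crossing disks, each with an order, such that twisting along any non-empty subset of them turns $k$ into $k'$.
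\end{definition}

\begin{definition}
A knot is ``strongly $(n$-$1)$-trivial'' if it is $n$-adjacent to the unknot with all orders equal to $\pm 1$.
\end{definition}
{\em Note:} A twist of order $\pm 1$ is an ordinary crossing change.

\medskip
Strong triviality forces the Vassiliev invariants of low order to vanish, and one would like to know how complicated it forces a non-trivial knot to be. Howards and Luecke [HL] measured this by the genus $g$. The main theorem of their preprint excludes strong $n$-triviality for $n \geq 3g-1$. Kalfagianni and Lin [KL] proved that $n \leq 6g(k)-3$ whenever $k$ is $n$-adjacent to a knot of smaller genus. Such bounds are not uniform on, for instance, the knots obtained by repeatedly twisting a fixed knot along an unknotted circle, whose genera are often unbounded.

We replace the genus by the volume. Let $V(k)$ be the sum of the volumes of the hyperbolic pieces in the JSJ decomposition of the exterior of $k$. This is a fixed multiple of the Gromov norm [So], and it is the usual volume when $k$ is hyperbolic. Kalfagianni [K] constructed hyperbolic knots that are $n$-adjacent to the unknot and have volume greater than $n$. She takes all the orders to be large, so that the volume is close to that of a link complement with $n+1$ cusps. That method does not reach ordinary crossing changes. Our main result is that the volume always grows in this way.

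\begin{theorem}
There is a universal constant $C$ such that a non-trivial knot of genus $g$ and volume $V$ is not strongly $n$-trivial for any
$$n \geq \min \{\, 2g, \ \max\{2, CV\} \,\}.$$
\label{thm:main}
\end{theorem}
{\em Note:} The term $2$ is needed, because the trefoil is strongly $1$-trivial and has volume $0$. The bound $2g$ is a by-product, and we do not claim that it is optimal for $g>1$.

\medskip
Theorem~\ref{thm:main} is a special case of the next statement, which allows twists of all orders and other target knots.

\begin{theorem}
Suppose $k$ is $n$-adjacent to $k'$ and $g(k') < g(k)$. Then $n \leq 2g(k)$. If $n \geq 3$, then also $n \leq C\,V(k)$.
\label{thm:adjacent}
\end{theorem}

The Gromov norm does not increase under Dehn filling [T]. Hence a single value of $n$ serves for all the non-trivial knots whose exteriors are fillings of one link exterior. With the examples of Section~\ref{sect:examples} we also obtain the exact order of growth.

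\begin{corollary}
Let $v(n)$ be the infimum of the volumes of non-trivial strongly $n$-trivial knots. There are constants $C, C'$ with $(n+1)/C \leq v(n) \leq C'n$ for all $n \geq 2$.
\label{cor:linear}
\end{corollary}

Besides standard 3-manifold topology, for which see [H], we use two results. The first rests on Gabai's theorem [G, Corollary 2.4]. For strongly trivial knots it is Theorem 4.1 of [HL].

\begin{theorem} (Theorem 2.1 [KL])
Suppose $k$ is $n$-adjacent to $k'$, where $k=k'$ is allowed. The least genus of a Seifert surface for $k$ that misses all $n$ linking circles is $\max\{g(k), g(k')\}$.
\label{thm:KL}
\end{theorem}

\begin{theorem} (J\o rgensen and Thurston [T], see [KR])
There is a constant $C_0$ with the following property. From any orientable hyperbolic 3-manifold of finite volume $v$ one can remove neighborhoods of the cusps, and tubes about disjoint simple closed geodesics, so that the rest can be triangulated with at most $C_0 v$ tetrahedra.
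\label{thm:JT}
\end{theorem}

The volume bound is proved in three steps. In Section~\ref{sect:surfaces} we trap the linking circles between disjoint minimal genus Seifert surfaces. In Section~\ref{sect:curves} we use linking numbers in the infinite cyclic cover to show that the regions between these surfaces have relative first homology of total dimension at least $n$. In Section~\ref{sect:volume} we bound that dimension by the volume.

\section{Notation}

Through Section~\ref{sect:curves}, $k$ is $n$-adjacent to $k'$ and $g = g(k) > g(k')$. The crossing disks are $D_1, \dots, D_n$, their orders are $q_1, \dots, q_n$, and $c_i = \partial D_i$. Put $L = c_1 \cup \dots \cup c_n$. Let $E$ be the exterior of $k$, let $N_i$ be a tubular neighborhood of $c_i$, and let $X$ be $E$ with the interiors of the $N_i$ removed. If $m_i, \lambda_i$ are the meridian and longitude on $\partial N_i$, the $i$th twist is filling along
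$$\mu_i = m_i + q_i \lambda_i .$$
To {\em shrink} $D_i$ is to replace it by a subdisk that still contains $D_i - E$. This changes $L$ only by an isotopy in $E$.

Let $\phi : H_1(E;\Z) \to \Z$ be linking number with $k$. It defines the infinite cyclic cover $\widetilde E$. We picture its deck transformation $t$ as moving upward. From now on homology has rational coefficients unless others are shown.

Seifert surfaces are connected and oriented by $k$. A {\em system} $\F$ is a non-empty finite union of disjoint minimal genus Seifert surfaces in $E$. Cutting $E$ along $\F$ gives the {\em regions} of $\F$. The boundary of a region $W$ consists of a lower surface $R_-$, an upper surface $R_+$, and an annulus of $\partial E$. Define
$$\rho(\F) = \sum_W \dim H_1(W, R_+) = \sum_W \dim \operatorname{coker} \big( H_1(R_+) \to H_1(W) \big).$$

\section{Longitudes}

The next lemma is the only place where we need $n \geq 3$. It is closely related to the theorem of Askitas and Kalfagianni [AK] that a knot $3$-adjacent to the unknot has trivial Alexander polynomial.

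Each $N_i$ lifts to $\widetilde E$. Fix a lift, and keep the names $\lambda_i, \mu_i$ for the curves on it. Let $\widetilde X \subset \widetilde E$ be the preimage of $X$.

\begin{lemma}
If $n \geq 3$, each $\lambda_i$ is a torsion element of the $\Q[t^{\pm 1}]$-module $H_1(\widetilde X)$.
\label{lemma:longitude}
\end{lemma}

\begin{proof}
For $J \subset \{1, \dots, n\}$ let $k^J$ be the knot obtained by performing the twists whose indices are not in $J$. Its exterior is $X$ filled along $\mu_i - q_i\lambda_i$ for $i \in J$ and along $\mu_i$ for $i \notin J$. If $J$ is a proper subset, then $k^J = k'$.

The infinite cyclic cover of a knot exterior has $H_2 = 0$. So the $n$ filling curves are a basis of a free submodule of $H_1(\widetilde X)$, and the quotient is the rational Alexander module of $k^J$. Taking $J = \emptyset$, we see that the $\mu_i$ are a basis of $H_1(\widetilde X) \otimes \Q(t)$. Write
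$$\lambda_i = \sum_j a_{ij}(t)\, \mu_j .$$
The $a_{ij}$ are the equivariant linking numbers of the zero-framed link $L$ in the exterior of $k'$, so $a_{ji}(t) = a_{ij}(t^{-1})$. Their denominators divide $\Delta_{k'}$, so they are defined at $t=1$. In $H_1(X)$ the $\lambda_i$ vanish and the $\mu_j$ are independent, so $a_{ij}(1) = 0$.

Comparing the orders of the two Alexander modules gives, up to units of $\Q[t^{\pm 1}]$,
$$\Delta_{k^J} = d_J \, \Delta_{k'}, \qquad d_J = \det (\delta_{ij} - q_i a_{ij})_{i,j \in J}.$$
Thus $d_J$ is a unit when $J$ is proper. Since $d_J(t^{-1}) = d_J(t)$ and $d_J(1) = 1$, this unit is $1$. Taking $J = \{i\}$ gives $a_{ii} = 0$. The set $J = \{i,j\}$ is also proper, and it gives $q_i q_j\, a_{ij}(t)\, a_{ij}(t^{-1}) = 0$. Hence every $a_{ij}$ is zero.
\end{proof}

\section{Minimal genus Seifert surfaces}
\label{sect:surfaces}

Our aim here is to put each linking circle in a standard region of its own.

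\begin{theorem}
After shrinking the disks and choosing the $N_i$ suitably, there is a system $\F$ with $n$ distinct regions of the form
$$U_i = (P_i \times I) \cup N_i .$$
Here $P_i$ is a surface with one boundary curve on $\partial E$ and two on $\partial N_i$, and $P_i \times I$ meets $N_i$ in two annuli of slope $\mu_i$. Of the two remaining annuli of $\partial N_i$, one lies in the upper surface of $U_i$ and one in the lower.
\label{thm:level}
\end{theorem}

For a single ordinary crossing change this is essentially the theorem of Kobayashi [Ko] and of Scharlemann and Thompson [ST2] that some minimal genus surface has a Hopf band plumbed onto it. To treat all the circles at once we use a variant of the cut and paste arguments of [ST1] and [Ka].

\begin{lemma}
Let $\kappa$ be a knot, $Z$ a link in its exterior, and $\mathcal G$ a non-empty union of disjoint genus $g$ Seifert surfaces for $\kappa$ that miss $Z$. If $\kappa$ has a Seifert surface of genus less than $g$ that misses $Z$, then it has one that misses $Z \cup \mathcal G$.
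\label{lemma:disjoint}
\end{lemma}

\begin{proof}
Work in the infinite cyclic cover of the exterior of $\kappa$, and let $\widetilde Z$ and $\widetilde{\mathcal G}$ be the preimages. Consider the compact, connected, orientable, properly embedded surfaces of genus less than $g$ that miss $\widetilde Z$ and whose boundary is one lifted longitude disjoint from $\widetilde{\mathcal G}$. There is at least one. Choose such a surface $S$ meeting $\widetilde{\mathcal G}$ transversely in the fewest curves. If there are no curves, $S$ projects to the embedded surface we want. Suppose there are some.

No intersection curve bounds a disk in $\widetilde{\mathcal G}$. Otherwise we could surger $S$ along an innermost disk and keep the component with boundary, which has fewer intersections. No intersection curve bounds a disk in $S$ either. An innermost such disk would compress a push-off of a component of $\widetilde{\mathcal G}$, giving a surface of genus less than $g$ with no intersections.

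Let $H$ be the highest component of $\widetilde{\mathcal G}$ that meets $S$. The cover has $H_2 = 0$, so $S$ is homologous to $H$ relative to the boundary of the cover. Therefore each of $S$ and $H$ divides the cover into an upper and a lower part. Let $S^+$ be the frontier of the intersection of the two upper parts, and $S^-$ the frontier of the intersection of the two lower parts. Push each slightly into that intersection.

Each of $S^\pm$ has one boundary curve. The surface $S^+$ misses $\widetilde{\mathcal G}$, and $S^-$ meets $\widetilde{\mathcal G}$ in fewer curves than $S$ does. Neither has a sphere component, since no intersection curve bounds a disk. Finally,
$$\chi(S^+) + \chi(S^-) = \chi(S) + \chi(H) > 2(1-2g).$$
So for one of $S^\pm$ the component with boundary has genus less than $g$. This contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
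Fix a product structure on $\partial E$ in which the curves of $D_i \cap \partial E$ are meridians. We keep the boundary of every Seifert surface a longitude of this structure.

\medskip
{\bf The base case:} By Theorem~\ref{thm:KL} there is a genus $g$ Seifert surface $F_0$ that misses $L$. Make it transverse to the disks and start with $\F = F_0$.

\medskip
{\bf The inductive step:} Suppose $\F$ has the regions $U_1, \dots, U_{j-1}$. Suppose also that, for each $l \geq j$, the system misses $c_l$ and is transverse to $D_l$, and that each $U_i$ meets $D_l$ in a thin neighborhood of $P_i \cap D_l$.

Each surface of $\F$ meets the pair of pants $D_j \cap E$ in some circles and one arc joining the two meridians. These arcs cut the pair of pants into rectangles and one annulus, which contains $c_j$. Let $\delta$ be the other boundary curve of this annulus. Shrink $D_j$ until the annulus $A$ between $c_j$ and $\delta$ has interior disjoint from $\F$.

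Then $A$ lies in a region $W$. The curve $\delta$ lies in $\partial W$ and crosses the annulus $W \cap \partial E$ in exactly two spanning arcs. The region $W$ is not one of the $U_i$, since the only part of $U_i \cap D_j$ that reaches the meridians is one of the rectangles. Take $N_j$ thin and in the interior of $W$.

Now perform the $j$th twist. It replaces $N_j$ by a solid torus $N'$ with meridian $\mu_j$, and $W$ by a manifold $W'$. The new knot is $k'$, and any set of the other twists leaves it equal to $k'$. By Theorem~\ref{thm:KL} it has a Seifert surface of genus $g(k') < g$ that misses the other linking circles. By Lemma~\ref{lemma:disjoint} it has a Seifert surface $S$ of genus less than $g$ that misses those circles and also $\F$. This surface lies in $W'$. Otherwise it would miss $N'$, and so be a Seifert surface for $k$.

The annulus $A$ meets $\partial N'$ in $\lambda_j$, which crosses $\mu_j$ once. So a neighborhood of $N' \cup (A - N_j)$ in $W'$ is a solid torus in which $\delta$ is a longitude. It misses the other disks. The core of $N'$ and a small push-off of $\delta$ are both cores of this solid torus. The push-off meets $S$ in exactly two points, because $\delta$ meets $\partial S$ twice. After an isotopy supported in the interior of the solid torus, $S$ therefore meets $N'$ in two meridian disks. They have opposite signs, since the core of $N'$ has linking number $0$ with the knot.

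Let $P_j$ be $S$ with these two disks removed, made transverse to the later crossing disks. Let $U_j$ be the union of $N_j$ with a thin product neighborhood $P_j \times I$. The upper and lower surfaces of $U_j$ are each a copy of $P_j$ together with an annulus of $\partial N_j$. They are Seifert surfaces for $k$ of genus $g(S)+1 \leq g$, so their genus is exactly $g$. Adding them to $\F$ completes the step.
\end{proof}

\section{Curves on the Seifert surfaces}
\label{sect:curves}

Let $\F$ be the system of Theorem~\ref{thm:level}.

\begin{theorem}
If $n \geq 3$, then $n \leq \rho(\F)$.
\label{thm:rho}
\end{theorem}

\begin{proof}
List the lifts of the surfaces of $\F$ to $\widetilde E$ in increasing order as $S_r$, $r \in \Z$. Let $W_r$ be the lifted region between $S_r$ and $S_{r+1}$. Let $h_i$ be the core of the annulus in which $\partial N_i$ meets the upper surface of $U_i$, lifted to our chosen copy of $N_i$. Thus $h_i$ has slope $\mu_i$ and lies on some $S_r$, with $N_i$ just below it.

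Let $\Lambda = \Q[[t]][t^{-1}]$, which is a field. We use simplicial chains with coefficients in $\Lambda$, for a triangulation lifted from $E$. These are the possibly infinite rational chains in $\widetilde E$ whose support is bounded below. Since $H_2(\widetilde E) = 0$, every such 2-cycle is a boundary. It therefore has intersection number zero with every closed curve. We describe each $h_i$ by 2-chains in two ways.

First, by Lemma~\ref{lemma:longitude}, $\lambda_i$ bounds a $\Lambda$-chain in $\widetilde X$. The cycle $h_i - q_i\lambda_i$ is homologous to $m_i$ on $\partial N_i$. So it bounds a chain in $N_i$ that represents the class of a meridian disk. Adding these gives $Z_i$ with
$$\partial Z_i = h_i .$$
Let $y_j$ be $h_j$ pushed slightly into $N_j$. It misses $\widetilde X$ and winds $q_j$ times around $N_j$. Hence
\begin{equation}
(t^b Z_i) \cdot y_j =
\begin{cases}
\pm q_j & \text{if } i=j \text{ and } b=0,\\
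0 & \text{otherwise.}
\end{cases}
\label{eq:link}
\end{equation}

Second, we push $h_i$ upward. Put $\rho = \rho(\F)$. In one lift of each region choose cycles that form a basis for the cokernel of $H_1(R_+) \to H_1(W)$. Call all these cycles $z_1, \dots, z_\rho$. Any 1-cycle in $S_r$ is homologous in $W_r$ to a cycle in $S_{r+1}$ plus a combination of translates of the $z_a$. Starting with $h_i$ and repeating this forever, we get
$$h_i = \partial Y_i + \sum_{a=1}^{\rho} f_{ia}\, z_a , \qquad f_{ia} \in \Lambda ,$$
where $Y_i$ is a $\Lambda$-chain lying on or above the surface that contains $h_i$.

Suppose $n > \rho$. Then there are $p_1, \dots, p_n \in \Lambda$, not all zero, with $\sum_i p_i f_{ia} = 0$ for every $a$. The chains $Y = \sum p_i Y_i$ and $Z = \sum p_i Z_i$ have the same boundary, $\sum p_i h_i$.

Among the curves $t^b h_i$ that occur in this boundary with non-zero coefficient there is a lowest one. After multiplying all the $p_i$ by a power of $t$, we may assume that it is $h_j$, lying on $S_r$. Then $Y$ lies on or above $S_r$ and $y_j$ lies strictly below it, so $Y \cdot y_j = 0$. By (\ref{eq:link}), $Z \cdot y_j$ is $\pm q_j$ times the constant term of $p_j$, which is not zero. This is impossible, because $Z - Y$ is a cycle.
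\end{proof}

The same system gives the genus bound.

\begin{theorem}
$n \leq 2g$.
\label{thm:genus}
\end{theorem}

\begin{proof}
Let $E^*$ be $X$ filled along all the $\lambda_i$. In the $i$th filling solid torus $\mu_i$ is a longitude, so $U_i$ becomes a product. The other regions do not change. Thus $\F$ cuts $E^*$ into irreducible manifolds in which $R_\pm$ are incompressible, and so $E^*$ is irreducible.

Shrink each $D_i$ further, so that it meets $F_0$ in a single arc $\alpha_i$. Cutting $F_0$ along these arcs gives a surface of Euler characteristic $1-2g+n$. If $n > 2g$, this surface is disconnected and has a disk component $\Omega$. Since $F_0$ is connected, some $\alpha_j$ has $\Omega$ on exactly one side.

Thicken $\Omega$ to a ball whose boundary meets $k$ only in parallel copies of the $D_i$, one for each copy of $\alpha_i$ in $\partial \Omega$. Deleting these disks from the boundary sphere leaves a planar surface in $X$. Its boundary consists of longitudes $\lambda_i$, and exactly one of them lies on $\partial N_j$. It caps off to a non-separating sphere in $E^*$, a contradiction.
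\end{proof}

\section{Normal surfaces and volume}
\label{sect:volume}

This section makes no use of adjacency.

\begin{theorem}
There is a constant $C$ such that $\rho(\F) \leq C\,V(k)$ for every system $\F$ of every non-trivial knot $k$.
\label{thm:volume}
\end{theorem}

We combine Theorem~\ref{thm:JT} with the counting argument of Kneser and Haken. The same two tools are used in [M, Appendix A] to relate volume to the number of disjoint incompressible surfaces. Here we must control homology, and for that we use the minimality of the genus.

Each JSJ torus $T$ of $E$ bounds a non-trivial knot exterior $E_T \subset E$. Call $T$ {\em null} if $\phi$ vanishes on $E_T$. Let $E_0$ be the union of the $E_T$ with $T$ null. It is the disjoint union of the maximal ones.

\begin{lemma}
For every system there is a system with the same value of $\rho$ that misses $E_0$.
\label{lemma:null}
\end{lemma}

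\begin{proof}
Among the systems with the given $\rho$, choose $\F$ meeting $\partial E_0$ transversely in the fewest curves. Suppose it meets a component $E_T$ of $E_0$. By minimality the curves are essential in both $\F$ and $T$, and $\F \cap E_T$ is incompressible and contains no boundary parallel annulus.

Let $F$ be a surface of $\F$. Since $T$ is null, $F \cap T$ is null-homologous in $T$. So we can replace $F \cap E_T$ by annuli near $T$ and obtain an oriented surface. This creates no spheres. As $F$ has minimal genus, it follows that $\chi(F \cap E_T) \geq 0$. Hence $\F \cap E_T$ consists of essential annuli.

An essential annulus in a knot exterior is a decomposing annulus or a cabling annulus [BZ, Chapter 15]. In either case it separates, and its core is non-zero in $H_1(E_T)$. An outermost annulus $A$ of $\F \cap E_T$ cuts off a manifold $Y$ whose interior misses $\F$, with $\partial Y = A \cup A'$ for an annulus $A' \subset T$. Being bounded by a torus in $S^3$, $Y$ has the homology of a circle. Therefore
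$$H_*(Y,A) = H_*(Y,A') = 0 .$$

Replace $A$ by $A'$ and push it out of $E_T$. The result is a system with fewer intersection curves. Its regions are obtained by deleting $Y$ from one side of the surface and adding it to the other.

Neither operation changes $H_*(W,R_+)$. Indeed, suppose $W = W_1 \cup Y$, glued along one of the two annuli. If the other annulus lies in $R_-$, then $R_+$ is unchanged and $H_*(W,W_1) = 0$. If it lies in $R_+$, then
$$H_*(W,R_+) \cong H_*(W, R_+ \cup Y) \cong H_*(W_1, R_+(W_1)),$$
the last step by excision. So $\rho$ is unchanged, which contradicts the choice of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By Lemma~\ref{lemma:null} we may assume that $\F$ misses $E_0$.

\medskip
{\bf Positioning the surfaces:}
A Seifert fibered JSJ piece outside $E_0$ is the outermost piece either of $E$ or of some $E_T$ with $T$ not null. The corresponding knot is a torus knot, a cable knot or a composite knot. The base orbifold is orientable, and the regular fiber is the cabling slope or the meridian of that knot; see [B]. In particular $\phi$ is non-zero on the fiber.

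Apply Theorem~\ref{thm:JT} to the hyperbolic pieces outside $E_0$. Let $M$ be the disjoint union of the resulting manifolds. It is triangulated with $\tau \leq C_0 V(k)$ tetrahedra. Its components are irreducible and have incompressible boundary. Thicken each JSJ torus that is not null to a collar. Then $E$ is the union of $E_0$, $M$, the tubes, the collars and the Seifert pieces outside $E_0$.

Isotope $\F$ in the complement of $E_0$ so that it meets the collars in as few spanning annuli as possible. Then make it meet the tubes in as few meridian disks as possible. Its intersections with $M$ and with the Seifert pieces are incompressible and contain no disks or boundary parallel annuli, so they are essential. We may therefore make $\F \cap M$ a normal surface. We may also make $\F$ horizontal in each Seifert piece, as it cannot be vertical when $\phi$ is non-zero on the fiber.

Every collar meets $\F$, because its torus is not null. Thus $\F$ cuts the collars, the Seifert pieces, and the tubes that it meets into products.

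\medskip
{\bf The parallel part:}
Write $O(\tau)$ for any quantity bounded by a universal constant times $\tau$. Work in $E$ cut along $\F$, and let $R$ be the union of all the surfaces $R_\pm$.

Each tetrahedron is cut into product cells, which lie between parallel normal disks, and at most six other cells, which we call {\em thick}. The tori of $\partial M$ that meet $\F$ are cut into annuli. Call such an annulus {\em bad} if it touches a thick cell. There are $O(\tau)$ thick cells and $O(\tau)$ bad annuli. Let $G$ be their union, together with $E_0$ and the tubes that miss $\F$.

The set $G \cap R$ is a union of $O(\tau)$ normal disks and $O(\tau)$ disjoint circles. Each arc in which these circles run outside the disks ends at corners of the disks. So $G \cap R$ has a cell structure with $O(\tau)$ cells. Let $N$ be a regular neighborhood of it in $R$. Then
$$\beta = b_0(N) + b_1(N) = O(\tau),$$
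and $N$ has at most $\beta$ boundary circles.

Let $B$ be the complement of an open regular neighborhood of $G$. It is made of the product cells and the products found in the previous step, trimmed along their vertical boundaries. An annulus of $\partial M$ that is not bad is a union of vertical faces of product cells, so the product structures can be matched across it. Hence $B$ is an $I$-bundle whose horizontal boundary is the closure of $R - N$.

\medskip
{\bf Counting homology:}
Let $\Pi$ be the union of the components of $B$ that join $R_-$ to $R_+$. These are products. Let $B_-$ be the union of the components whose horizontal boundary lies entirely in the surfaces $R_-$, and let $\Theta$ be that horizontal boundary. Each annulus of $\partial E$ either is bad or lies in $\Pi$. So every component of $\Theta$ has non-empty boundary contained in $\partial N$, and
$$b_0(\Theta) \leq |\partial \Theta| \leq \beta .$$

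In each region, remove $\Theta$ from $R_-$ and attach the vertical boundary annuli of $B_-$. The resulting surface is orientable. Its component with boundary is a Seifert surface for $k$, so that component has Euler characteristic at most $\chi(R_-)$. Each closed component has Euler characteristic at most $2$ and contains one of the attached annuli. There are $|\partial \Theta|/2$ such annuli in all. Summing over the regions gives $-\chi(\Theta) \leq |\partial \Theta| \leq \beta$. Hence
$$b_1(\Theta) = b_0(\Theta) - \chi(\Theta) \leq 2\beta .$$

Each region $W$ embeds in $S^3$, so $H_1(W)$ is generated by $H_1(\partial W) = H_1(R_-) \oplus H_1(R_+)$. The cokernel of $H_1(R_+) \to H_1(W)$ is therefore generated by $H_1(R_-)$. By the Mayer--Vietoris sequence, the first homology of the union of the surfaces $R_-$ is generated by cycles in $\Pi$, cycles in $\Theta$, cycles in $N$, and at most $|\partial N|$ further classes. The cycles in $\Pi$ are homologous into $R_+$, so they vanish in the cokernels. Therefore
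$$\rho(\F) \leq b_1(\Theta) + b_1(N) + |\partial N| \leq 4\beta = O(\tau).$$
Since $\tau \leq C_0 V(k)$, this proves the theorem.
\end{proof}

Theorems~\ref{thm:rho}, \ref{thm:genus} and \ref{thm:volume} together prove Theorem~\ref{thm:adjacent}. A non-trivial strongly $n$-trivial knot is $(n+1)$-adjacent to the unknot. So it has $n+1 \leq 2g$, and $n+1 \leq CV$ if $n \geq 2$. This gives Theorem~\ref{thm:main} and the lower bound in Corollary~\ref{cor:linear}.

\section{Strongly $n$-trivial knots of small volume}
\label{sect:examples}

It remains to prove the upper bound in Corollary~\ref{cor:linear}. The examples of Howards and Luecke already achieve it.

\begin{theorem}
There is a constant $C'$ such that for every $n \geq 1$ some non-trivial strongly $n$-trivial knot has volume at most $C'n$.
\end{theorem}

\begin{proof}
We recall the construction in Section 6 of [HL]. It starts with an unknot and two arcs attached to it. Each arc, closed up by a short segment of the unknot, forms a loop, and the two loops form a Hopf link. One step replaces an arc, inside a solid torus neighborhood of its loop, by two arcs whose loops form the Bing double of the old loop. After $n-1$ steps there are $n+1$ arcs. Twisting once along a thin crossing disk that follows each arc gives a non-trivial strongly $n$-trivial knot $k$ [HL, Theorem 6.1].

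Every step inserts the same pattern into a solid torus, and the pattern contains two smaller copies of that solid torus. Remove the smaller copies and triangulate what is left once and for all, so that its three boundary tori match under the identifications used in the construction. Do the same for the complement of the two initial solid tori, and for a solid torus containing a final linking circle.

Assembling copies of these blocks triangulates $S^3$ with $O(n)$ tetrahedra, with the unknot and the $n+1$ linking circles as a subcomplex. The exterior of this link therefore has Gromov norm $O(n)$. The exterior of $k$ is a Dehn filling of it, so $V(k) = O(n)$.
\end{proof}

We have not determined the best value of $C$. There is also a stronger statement that we have not been able to prove. By Theorem~\ref{thm:JT}, the tunnel number of a hyperbolic knot is at most a constant times its volume. For hyperbolic knots, a positive answer to the following question would thus imply our volume bound.

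\begin{question}
If a non-trivial knot is strongly $n$-trivial, is $n$ bounded by a linear function of its tunnel number?
\end{question}

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{.12in}

[AK] Askitas, Nikos; Kalfagianni, Efstratia, {\it On knot adjacency}. Topology Appl. 126 (2002), 63--81.

[B] Budney, Ryan, {\it JSJ-decompositions of knot and link complements in $S^3$}. Enseign. Math. 52 (2006), 319--359.

[BZ] Burde, Gerhard; Zieschang, Heiner, {\it Knots}. De Gruyter Studies in Mathematics 5, Berlin, 1985.

[G] Gabai, David, {\it Foliations and the topology of 3-manifolds. II}. J. Differential Geom. 26 (1987), 461--478.

[H] Hatcher, Allen, {\it Notes on basic 3-manifold topology}. Cornell University.

[HL] Howards, Hugh; Luecke, John, {\it Strongly $n$-trivial knots}. Bull. London Math. Soc. 34 (2002), 431--437. Statements and numbering are quoted from the preprint, arXiv:math/0004183.

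[K] Kalfagianni, Efstratia, {\it Alexander polynomial, finite type invariants and volume of hyperbolic knots}. Algebr. Geom. Topol. 4 (2004), 1111--1123.

[Ka] Kakimizu, Osamu, {\it Finding disjoint incompressible spanning surfaces for a link}. Hiroshima Math. J. 22 (1992), 225--236.

[KL] Kalfagianni, Efstratia; Lin, Xiao-Song, {\it Knot adjacency, genus and essential tori}. Pacific J. Math. 228 (2006), 251--275. Numbering as in arXiv:math/0403024.

[Ko] Kobayashi, Tsuyoshi, {\it Minimal genus Seifert surfaces for unknotting number 1 knots}. Kobe J. Math. 6 (1989), 53--62.

[KR] Kobayashi, Tsuyoshi; Rieck, Yo'av, {\it A linear bound on the tetrahedral number of manifolds of bounded volume (after J\o rgensen and Thurston)}. Contemp. Math. 560 (2011), 27--42.

[M] Myers, Robert, {\it Concordance of Seifert surfaces}. arXiv:1701.00516.

[So] Soma, Teruhiko, {\it The Gromov invariant of links}. Invent. Math. 64 (1981), 445--454.

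[ST1] Scharlemann, Martin; Thompson, Abigail, {\it Finding disjoint Seifert surfaces}. Bull. London Math. Soc. 20 (1988), 61--64.

[ST2] Scharlemann, Martin; Thompson, Abigail, {\it Link genus and the Conway moves}. Comment. Math. Helv. 64 (1989), 527--535.

[T] Thurston, William, {\it The geometry and topology of three-manifolds}. Princeton lecture notes, 1979, Chapters 5 and 6.

\end{document}
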